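\documentclass[10pt, oneside]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sect}[1]{\begin{center}\textsc{#1}\end{center}}

\begin{document}

\begin{center}
\textbf{THE INVARIANT FACTORS OF LU(3,q) CODES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small
\noindent\textsc{ABSTRACT:}
The 2-rank of the parity check matrix $H(3,q)$ of the $LU(3,q)$ codes was found by Sin and Xiang for odd $q$ and by Arslan for even $q$. We study $H(3,q)$ over the integers, for every prime power $q=p^t$. We express its Smith normal form, and that of the incidence matrix of the symplectic generalized quadrangle, in terms of explicit matrices of order at most $2^t$. This gives the rank over every field and the largest invariant factor in closed form. We also show that the multiplicities of the invariant factors are polynomials in $p$ for large $p$, but not for all odd $p$. The proof uses Gauss sums, symmetric polynomials and carries in base $p$.

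\normalsize
\sect{1. Introduction}

Let $q=p^t$ with $p$ prime. The $(0,1)$-matrix $H(3,q)$ of [6] has a row for each $(a,b,c)\in\F_q^3$ and a column for each $[x,y,z]\in\F_q^3$. Its entry is 1 exactly when $y=ax+b$ and $z=ay+c$. The $LU(3,q)$ codes are the binary null spaces of this matrix and of its transpose. Write $M(P,L)$ for the point-line incidence matrix of the symplectic generalized quadrangle $W(q)$. By [11, appendix], $H(3,q)$ is, up to transposition, the submatrix $M(P_1,L_1)$ on the points and lines opposite to a fixed flag.

Sin and Xiang [11] found the 2-rank of $H(3,q)$ for odd $q$. For $q=2^t$, Arslan [1] proved that it is
$$1+\Big(\frac{1+\sqrt{17}}2\Big)^{2t}+\Big(\frac{1-\sqrt{17}}2\Big)^{2t}-2^{t+1}.$$
The rank over every field of characteristic other than $p$ is given in [10]. The $p$-rank of $M(P,L)$ was found in [9] for $p=2$ and in [5] for odd $p$. Over the integers, the Smith normal form is known for points and subspaces of projective and affine spaces [4], and Lataille [7] treated symplectic spaces over prime fields. We know of no such result for $H(3,q)$ or $M(P,L)$ when $t>1$.

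The $p$-rank counts the invariant factors that are prime to $p$. In this paper we describe all of the invariant factors. For an integer matrix $K$, let $e_i(K)$ be the number of its nonzero invariant factors that are exactly divisible by $p^i$.

\medskip
\textbf{Definition:} Take a polygon with vertex set $\Z/t$, whose edge $j$ joins $j$ to $j+1$. A \textit{pattern} $w$ consists of the following data.
\begin{itemize}
\item A set of vertices, called \textit{cuts}. The paths between consecutive cuts are the \textit{segments}. If there is no cut, the whole polygon is one segment.
\item A sign $+$ or $-$ on every other vertex. Reversing all the signs in one segment gives the same pattern.
\item A set of edges, called \textit{blank}, each of which has a cut at both ends.
\end{itemize}
The weight $\mu(w)$ is the product over all edges of the following numbers.
\begin{center}
\begin{tabular}{ll}
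blank edge & $p^2$\\
other edge joining cuts & $p(p-1)(2p-1)/6$\\
edge joining a cut and a sign & $2\binom{p+1}{3}$\\
edge joining equal signs & $\binom{p+2}{3}$\\
edge joining opposite signs & $\binom{p}{3}$
\end{tabular}
\end{center}
Index the non-blank segments by $\Z/r$ in cyclic order, and fix one choice of the signs. Let segment $i$ contain $k_i^+$ plus signs and $k_i^-$ minus signs. Let $n_i$ be the number of cuts met in passing from segment $i$ to segment $i+1$. For $X,J\subseteq\Z/r$ put
$$k(X)=\sum_{i\in X}k_i^++\sum_{i\notin X}k_i^-,\qquad n(J)=\sum_{i\in J}n_i,$$
and let $\partial X$ be the set of $i$ such that exactly one of $i,i+1$ lies in $X$. The $2^r\times2^r$ matrix $K(w)$ has $(X,J)$ entry
$$p^{\,k(X)+n(J)}\ \text{ if } J\subseteq\partial X,\qquad 0\ \text{ otherwise}.$$
If every edge is blank, we put $K(w)=(1)$.

\begin{thm}
Let $q=p^t$ be any prime power. Every nonzero invariant factor of $H(3,q)$ and of $M(P,L)$ is a power of $p$. For $i\geq1$,
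$$e_i(H(3,q))=e_i(M(P,L))=\sum_w\mu(w)\,e_i(K(w)),$$
where $w$ runs over all patterns. Moreover
$$e_0(H(3,q))+2q=e_0(M(P,L))=1+\sum_w\mu(w)\,e_0(K(w)).$$
\end{thm}

\begin{cor}
Let $\theta_\pm=p(p+1)^2/4\pm p(p^2-1)\sqrt{17}/12$. Over a field of characteristic $p$ the rank of $H(3,q)$ is
$$1+\theta_+^t+\theta_-^t-2q.$$
The largest nonzero invariant factor of $H(3,q)$ and of $M(P,L)$ is $2^{t-1}$ if $p=2$, and $p^{\lfloor t/2\rfloor}$ if $p$ is odd.
\end{cor}

For $p=2$ the rank formula is the theorem of [1]. The formulas of [9] and [5] for the $p$-rank of $M(P,L)$ also follow. None of these three results is used in the proof.

Theorem 1 replaces a matrix of order $q^3$ by matrices of order at most $2^t$, but we do not have a closed formula for $e_i(K(w))$ in general. One might expect each $e_i(H(3,q))$ to be a polynomial in $p$ for fixed $t$, as the rank is. This is false, even for odd $p$.

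\begin{thm}
For each $t$ there are polynomials $E_{t,i}$ such that $e_i(H(3,p^t))=E_{t,i}(p)$ for all $i$ and all sufficiently large primes $p$. If $p\geq5$ is any prime and $t=4p+6$, then this equality fails for some $i$.
\end{thm}

The triples $[x,y,z]$ incident with $(a,b,c)$ form the line $(0,b,ab+c)+\langle(1,a,a^2)\rangle$ of $V=\F_q^3$. So $H(3,q)$ is the incidence matrix of the points of $V$ and the lines with directions $(1,a,a^2)$. Adding the direction $(0,0,1)$ completes a conic at infinity. Let $N$ be the incidence matrix for all $q+1$ directions. We use the following result of Sin, Sorci and Xiang [10, Theorem 1.1].

\begin{lem}
Fix a set of directions in $V$ and a field of characteristic other than $p$. The incidence matrix of the points and the lines with these directions has rank equal to the number of linear forms on $V$ that vanish on at least one of the directions.
\end{lem}

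This number does not depend on the field, and for $H(3,q)$ it is $(q^3+2q^2-3q+2)/2$. Hence the nonzero invariant factors of $H(3,q)$ and $N$ are powers of $p$.

In section 2 we identify the column space of $N$ with a ring generated by symmetric polynomials. In section 3 we split this ring into small blocks. Section 4 proves Theorem 1, and section 5 proves Corollary 2 and Theorem 3. The use of characters of $V$ follows [10], and the use of Teichm\"uller monomials and Gauss sums follows [4]. Our carries are essentially the $\mathcal H$-types of [2].

\sect{2. The Ring Of Characters}

Let $R=\Z_p[\zeta,\pi]$, where $\zeta$ is a primitive $(q-1)$-th root of unity and $\pi^{p-1}=-p$. This is a discrete valuation ring that contains the $p$-th roots of unity, and the numbers $e_i$ can be computed over it. Let $T:\F_q\to R$ be the Teichm\"uller map, with the convention $T(0)^0=1$, and let $\psi$ be a nontrivial additive character of $\F_q$. For $0\leq a\leq q-1$ write $a_j$, $j\in\Z/t$, for the digits of $a$ in base $p$, and $s(a)$ for their sum.

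For an $\F_q$-space $U$, let $\mathcal O(U)$ be the ring of functions on $U$ spanned over $R$ by the additive characters.

\begin{lem}
Let $\xi_1,\dots,\xi_n$ be coordinates on $U$. The functions $\prod_i\pi^{s(b_i)}T(\xi_i)^{b_i}$ with $0\leq b_i\leq q-1$ form a basis of $\mathcal O(U)$. Hence the functions $\pi T(\xi_i)^{p^j}$ generate $\mathcal O(U)$ as an $R$-algebra.
\end{lem}

\begin{proof}
It is enough to take $n=1$. As $q-1$ is a unit, one basis consists of 1 and the functions $\sum_{a\neq0}T(a)^{-b}\psi(a\xi)$ for $1\leq b\leq q-1$. For $b<q-1$ this function is $T(\xi)^b$ times a Gauss sum. By Stickelberger's theorem [3, \S11.2] that Gauss sum is a unit times $\pi^{s(b)}$. For $b=q-1$ the function is $q-1-qT(\xi)^{q-1}$, and $q=\pm\pi^{s(q-1)}$.
\end{proof}

Let $\mathcal U=\{(a,1):a\in\F_q\}\cup\{(1,0)\}$. To $u=(u',u'')\in\mathcal U$ attach the direction $v(u)=(u''^2,-u'u'',u'^2)$. These are the $q+1$ directions of $N$, and $u=(1,0)$ gives the one that is missing from $H(3,q)$. The linear forms that vanish on $v(u)$ are
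$$\xi=(u'g',\ u'g''+u''g',\ u''g''),\qquad g=(g',g'')\in\F_q^2 .$$
Identify a point $v\in V$ with the character $\xi\mapsto\psi(\xi\cdot v)$ of $V^*$. Identify the line $v+\langle v(u)\rangle$ with the restriction of this character to $v(u)^\perp$. Then $N$ is the matrix of the restriction map
$$\mathcal O(V^*)\longrightarrow\mathcal E=\bigoplus_{u\in\mathcal U}\mathcal O(v(u)^\perp).$$
We regard $\mathcal E$ as a ring of functions of $(u,g)$, and denote the image of this map by $A$. We need the invariant factors of the inclusion $A\subseteq\mathcal E$.

For $F\in\Z[u',u'',g',g'']$ and $j\geq0$, let $F^{(j)}$ be the polynomial obtained by raising each variable to the power $p^j$. We evaluate integer polynomials at the Teichm\"uller lifts of the coordinates, so that $F^{(j+t)}=F^{(j)}$ as functions. The next lemma replaces the lift of a sum by the sum of the lifts.

\begin{lem}
The $R$-algebra $A$ is generated by the functions
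$$a_j=\pi(u'g')^{(j)},\qquad b_j=\pi(u''g'')^{(j)},\qquad z_j=\pi(u'g''+u''g')^{(j)}\qquad(j\in\Z/t).$$
\end{lem}

\begin{proof}
By Lemma 5, $A$ is generated by the $a_j$, the $b_j$ and $y_j=\pi T(u'g''+u''g')^{p^j}$, where the last sum is taken in $\F_q$. Let $\mm$ be the ideal of $A$ generated by these functions. We have $y_j^p=-py_{j+1}$, and likewise for $a_j$ and $b_j$. It follows that $h^p\in p\mm^2$ for every $h\in\mm^2$.

Let $G$ be the integer polynomial with $G(X+Y,XY)=X^p+Y^p$. Then $G(Z,W)=Z^p+pG_1(Z,W)$, where $G_1$ has integer coefficients and is homogeneous of degree $p$ for $\deg Z=1$, $\deg W=2$. Put
$$\Phi_j(f)=-G(f,a_jb_j)/p=-f^p/p-G_1(f,a_jb_j).$$
Then $\Phi_j(z_j)=z_{j+1}$, and $\Phi_j$ maps $y_j+\mm^2$ into $y_{j+1}+\mm^2$.

The values of $y_j/\pi$ and $z_j/\pi$ are congruent modulo $p$. If the values of $f/\pi$ and $z_j/\pi$ are congruent modulo $p^k$ with $k\geq1$, then those of $\Phi_j(f)/\pi$ and $z_{j+1}/\pi$ are congruent modulo $p^{k+1}$. So $\Phi_{j-1}\cdots\Phi_{j-k}(y_{j-k})$ tends to $z_j$ as $k\to\infty$. The finitely generated $R$-module $\mm^2$ is closed, and therefore $z_j\in y_j+\mm^2$.

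Let $A'$ be the subalgebra generated by the $a_j,b_j,z_j$. We now have $A=A'+\mm^k$ for every $k$. Since $\mm^k\subseteq pA$ for large $k$, Nakayama's lemma gives $A=A'$.
\end{proof}

Let $Q_{\alpha,\beta}$ be the group of integer polynomials that are homogeneous of degree $\alpha$ in $u$ and of degree $\beta$ in $g$. Let $\bar F$ be the result of interchanging $u$ and $g$ in $F$, and put $\Sym_\lambda=\{F\in Q_{\lambda,\lambda}:\bar F=F\}$. By the fundamental theorem on symmetric polynomials, $\Sym_\lambda$ consists of the integer forms of degree $\lambda$ in $u'g'$, $u''g''$ and $u'g''+u''g'$. So $A$ is spanned by 1 and the functions
\begin{equation}\label{gen}
\pi^{\sum\lambda_j}\prod_{j=0}^{t-1}F_j^{(j)},\qquad F_j\in\Sym_{\lambda_j},\quad(\lambda_0,\dots,\lambda_{t-1})\neq0 .
\end{equation}

\sect{3. The Exchange Of Digits}

3.1. \textbf{Carries:}

\begin{lem}
Let $\nu_j$, $j\in\Z/t$, be nonnegative integers. Put $a=0$ if they all vanish. Otherwise let $a\in[1,q-1]$ be congruent to $\sum\nu_jp^j$ modulo $q-1$. The equations
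$$\nu_j+\kappa_j=a_j+p\kappa_{j+1}\qquad(j\in\Z/t)$$
have a unique solution. It consists of nonnegative integers, and $\sum\nu_j=s(a)+(p-1)\sum\kappa_j$.
\end{lem}

\begin{proof}
The unique solution is given by $(q-1)\kappa_j=\sum_{i=0}^{t-1}\nu_{j+i}p^i-\sum_{i=0}^{t-1}a_{j+i}p^i$. The two sums are congruent modulo $q-1$. If $a\neq0$, the first is positive and the second is at most $q-1$. The last assertion follows by adding the equations.
\end{proof}

\textbf{Definition:} A \textit{strand} is a nonzero vector $x=(x',x'')$ of integers in $[0,q-1]$. Its \textit{degree} is the number $\Lambda\in[1,q-1]$ congruent to $x'+x''$ modulo $q-1$. Its \textit{digits} are the vectors $x_j=(x'_j,x''_j)$, and $|\cdot|$ denotes the sum of the coordinates of a vector. Its \textit{carries} $c_j(x)\in\{0,1\}$ are given, through Lemma 7, by
\begin{equation}\label{carry}
|x_j|+c_j(x)=\Lambda_j+p\,c_{j+1}(x).
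\end{equation}
Conversely, any digits and carries that satisfy (\ref{carry}) with $\Lambda\neq0$ come from a strand of degree $\Lambda$. We place the digit $x_j$ on edge $j$ of the polygon and the carry $c_j(x)$ on vertex $j$. Put $c(x)=\sum_jc_j(x)$ and $u^x=(u')^{x'}(u'')^{x''}$.

\medskip
There are $q+1$ strands of each degree $\Lambda$. Their monomials $u^x$ form a basis of the $R$-valued functions on $\mathcal U$. Indeed, modulo $\pi$ they span the functions on $\F_q^2$ that vanish at 0 and are homogeneous of degree $\Lambda$.

By a \textit{pair} we mean an ordered pair $(x,y)$ of strands of the same degree $\Lambda$. We write $[x,y]=\pi^{s(\Lambda)}u^xg^y$. By Lemmas 5 and 7, $\mathcal E=\mathcal E_0\oplus\mathcal E_+$, where $\mathcal E_0$ consists of the functions of $u$ alone and $\mathcal E_+$ has the basis
\begin{equation}\label{basis}
p^{\,c(y)}[x,y],\qquad(x,y)\text{ a pair}.
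\end{equation}

\textbf{Definition:} A \textit{cut} of the pair $(x,y)$ is a vertex $j$ with $c_j(x)=c_j(y)$. Put $d=\sum_j\max(c_j(x),c_j(y))$. Suppose we exchange the digits of $x$ and $y$ along a path that begins and ends at cuts. By (\ref{carry}) we get a pair of the same degree, with the carries exchanged inside the path. So the cuts and $d$ do not change. For a set $S$ of cuts, an $S$-\textit{class} is an orbit under the exchanges along paths whose ends are cuts outside $S$, together with $(x,y)\mapsto(y,x)$. A \textit{block} is an $\emptyset$-class.

\medskip
Let $B\subseteq\mathcal E_+$ be the span, over all $S$ and all $S$-classes $C$, of the functions
\begin{equation}\label{class}
p^{\,d+|S|}\sum_{(x,y)\in C}[x,y].
\end{equation}

3.2. \textbf{The image:}

\medskip
We prove that $A=R1\oplus B$.

\begin{lem}
Every function (\ref{gen}) lies in $B$.
\end{lem}

\begin{proof}
Lemma 7, applied to the $\lambda_j$, gives $\Lambda\in[1,q-1]$ and $D_j\geq0$ with $\lambda_j+D_j=\Lambda_j+pD_{j+1}$. Write $F_j=\sum f_j(\nu,\nu^*)u^\nu g^{\nu^*}$. Then $f_j$ is symmetric. We set it equal to zero when an exponent is negative.

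A \textit{lift} of a strand $x$ of degree $\Lambda$ is a family $\kappa$ of vectors $\kappa_j\in\N^2$ with $|\kappa_j|=D_j-c_j(x)$. Put
$$\nu_j(x,\kappa)=x_j+p\kappa_{j+1}-\kappa_j,$$
so that $|\nu_j(x,\kappa)|=\lambda_j$. Call the lift \textit{improper} if a coordinate of $x$ is 0 while the same coordinate of some $\kappa_j$ is not.

Consider any family of vectors $\nu_j\in\N^2$ with $|\nu_j|=\lambda_j$. By Lemma 7, applied to each coordinate, it comes from exactly one strand $x$ and one proper lift. For this strand $\prod_j(u^{\nu_j})^{(j)}=u^x$ as functions. Hence (\ref{gen}) equals
$$\pm p^{\sum D_j}\sum_{(x,y)}W^*(x,y)[x,y],\qquad
W^*(x,y)=\sum_{\kappa,\rho}\prod_jf_j\big(\nu_j(x,\kappa),\nu_j(y,\rho)\big),$$
where $\kappa$ and $\rho$ run over the proper lifts of $x$ and $y$. Let $W(x,y)$ be the same sum over all lifts. We treat $W$ and $W-W^*$ separately.

Fix a block on which $W$ does not vanish. Lifts exist there, so $D_j\geq\max(c_j(x),c_j(y))$ for all $j$. Let $S$ be the set of cuts at which this inequality is strict. Then $\sum D_j\geq d+|S|$. At a cut outside $S$ we must have $\kappa_j=\rho_j=0$. So an exchange between two such cuts can also be applied to the lifts, and it preserves the product of the $f_j$. Thus $W$ is constant on $S$-classes, and the contribution of $W$ lies in $B$.

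The difference $W-W^*$ is symmetric in $x$ and $y$. Suppose it is nonzero at $(x,y)$. Then one of the strands, say $x$, has an improper lift $\kappa$ with all $\nu_j(x,\kappa)\in\N^2$. Say $x'=0$ and some $\kappa'_j\neq0$. From $p\kappa'_{j+1}\geq\kappa'_j$ we get $\kappa_j'\geq1$ for all $j$, so $\sum D_j\geq t$. The strand $x=(0,\Lambda)$ has no carries, so $d+|S|=t$ when $S$ is the set of all cuts. For this $S$ the class is $\{(x,y),(y,x)\}$. So the contribution of $W-W^*$ also lies in $B$.
\end{proof}

For the converse we need a polynomial identity.

\begin{lem}
Let $\lambda_0,\dots,\lambda_{\ell-1}\geq0$. Let $(\alpha_j,\beta_j)$ be $(0,0)$ for $j=0,\ell$, and one of $(1,0),(0,1),(1,1)$ for $0<j<\ell$. For $0\leq j<\ell$ let $m_j$ be a monomial of bidegree
$$(\lambda_j+\alpha_j-p\alpha_{j+1},\ \lambda_j+\beta_j-p\beta_{j+1}),$$
and put $m=\prod_jm_j^{(j)}$. Then $m+\bar m$ is a sum of products $\prod_jF_j^{(j)}$ with $F_j\in\Sym_{\lambda_j}$.
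\end{lem}

\begin{proof}
Products of groups of polynomials denote their additive spans. Put $U=u''/u'$ and $G=g''/g'$. The polynomials $1$, $U$, $U+G$, $UG$, $U(U+G)$ and $U^2G$ show that $Q_{1,0}\Sym_1=Q_{2,1}=Q_{1,1}Q_{1,0}$. By induction, $Q_{1,0}\Sym_\lambda=Q_{\lambda+1,\lambda}$. Interchanging $u$ and $g$, or multiplying by $Q_{0,1}$, we get
$$Q_{\lambda+\alpha,\lambda+\beta}=Q_{\alpha,\beta}\,\Sym_\lambda\qquad\text{for }(\alpha,\beta)=(1,0),(0,1),(1,1).$$
If $h\in Q_{\alpha_{j+1},\beta_{j+1}}$, then $h^{(1)}m_j\in Q_{\lambda_j+\alpha_j,\lambda_j+\beta_j}$. So, by descending induction on $j\geq1$, the product $\prod_{i\geq j}m_i^{(i)}$ is a sum of terms $h^{(j)}\prod_{i\geq j}F_i^{(i)}$ with $h\in Q_{\alpha_j,\beta_j}$ and $F_i\in\Sym_{\lambda_i}$. One more step writes $m$ as a sum of terms $h\prod_{i\geq1}F_i^{(i)}$ with $h\in Q_{\lambda_0,\lambda_0}$. Finally $h+\bar h\in\Sym_{\lambda_0}$.
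\end{proof}

\begin{lem}
Every function (\ref{class}) lies in $A$.
\end{lem}

\begin{proof}
We may assume that $C$ is not a class for any proper subset of $S$. Take $(x,y)\in C$. Let $D_j=\max(c_j(x),c_j(y))$, increased by 1 if $j\in S$. Put
$$\lambda_j=\Lambda_j+pD_{j+1}-D_j,\quad\alpha_j=D_j-c_j(x),\quad\beta_j=D_j-c_j(y),\quad m_j=u^{x_j}g^{y_j}.$$
By (\ref{carry}), $m_j$ has the bidegree displayed in Lemma 9. We have $\alpha_j,\beta_j\in\{0,1\}$, and both vanish exactly at the cuts outside $S$. Also $\pi^{\sum\lambda_j}=\pm\pi^{s(\Lambda)}p^{d+|S|}$. So it is enough to write $\sum_Cu^xg^y$ as a sum of products $\prod F_j^{(j)}$ with $F_j\in\Sym_{\lambda_j}$.

Suppose first that there are cuts outside $S$. They divide the polygon into paths. The sum over $C$ is a product with one factor for each path. If $m$ is the product of the $m_j^{(j)}$ along the path, this factor is $m+\bar m$, or $m$ when $m=\bar m$.

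If $\lambda_j<0$, the bidegree of $m_j$ forces $\alpha_j=\beta_j=1$, $\alpha_{j+1}=\beta_{j+1}=0$ and $x_j=y_j=0$. Then $j$ can be removed from $S$ without changing $C$. So all $\lambda_j\geq0$. Likewise a path with $m=\bar m$ is a single edge $j$, since its interior vertices could be removed from $S$. In that case $m_j\in\Sym_{\lambda_j}$. Lemma 9 applies to all the other paths.

Now suppose that no cut lies outside $S$. Then $x\neq y$ by minimality, and $C=\{(x,y),(y,x)\}$. Every $D_j$ is 1 or 2, so $\lambda_j\geq0$. We claim that some $m_j$ is divisible by a monomial $h$ of bidegree $(\alpha_j,\beta_j)$.

If this fails at $j$, then, say, $\alpha_j=1$ and $x_j=0$. By (\ref{carry}), $c_{j+1}(x)=0$ and $\Lambda_j=c_j(x)$. Hence $D_{j+1}=1$ and $\Lambda_j=D_j-1$. Failure at every $j$ would therefore give $\Lambda=0$. This proves the claim.

Open the polygon at such a vertex $j$. Divide $m_j$ by $h$ and multiply $m_{j+t-1}$ by $h^p$. The function $u^xg^y$ does not change, because $h^{(j+t)}=h^{(j)}$. Lemma 9 now applies to the path from $j$ to $j+t$.
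\end{proof}

\sect{4. The Blocks}

Each function (\ref{class}) involves only one block. So the inclusion $B\subseteq\mathcal E_+$ is a direct sum over the blocks.

To a pair $(x,y)$ we attach a pattern as follows. Its cuts are those of the pair. Any other vertex is marked $+$ if $y$ carries there, and $-$ if $x$ does. An edge $j$ between cuts is blank if $x_j=y_j$. An exchange along a segment reverses the signs in that segment, so the pattern depends only on the block.

\begin{lem}
The summand of $B\subseteq\mathcal E_+$ belonging to a block with pattern $w$ is the column space of $K(w)$.
\end{lem}

\begin{proof}
The case in which all edges are blank is clear. Otherwise fix a pair in the block that has the chosen signs. Its two strands differ on each non-blank segment. So the pairs in the block correspond bijectively to the sets $X\subseteq\Z/r$ of exchanged segments. If $(x,y)$ corresponds to $X$, then $d-c(y)=k(X)$. Thus $p^d[x,y]$ is $p^{k(X)}$ times a basis vector (\ref{basis}).

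Given $S$, let $J$ be the set of $i$ such that all the cuts between segments $i$ and $i+1$ lie in $S$. Two sets $X$ and $X'$ are in the same $S$-class exactly when $\partial X\cap J=\partial X'\cap J$. So the characteristic functions of the $S$-classes have the same integer span as the characteristic functions of the conditions $J'\subseteq\partial X$, for $J'\subseteq J$. We have $|S|\geq n(J')$, and for each $J'$ equality holds for a suitable $S$. The lemma follows.
\end{proof}

\begin{lem}
The nonzero invariant factors of $N$ are obtained by taking the $p$-parts of those of $K(w)$, repeated $\mu(w)$ times for each pattern $w$, and deleting $q$ ones.
\end{lem}

\begin{proof}
We count the blocks with pattern $w$. For the moment we also admit the solutions of (\ref{carry}) with $\Lambda=0$, so that the digits of $\Lambda$ are independent. Put $a=\Lambda_j+1$. The number of digits $x_j$ with $(c_j,c_{j+1})=(0,0),(1,0),(0,1),(1,1)$ is
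$$a,\qquad a-1,\qquad p-a,\qquad p+1-a,$$
respectively. Fix the signs. A block is then given by $\Lambda$, the common carry at each cut, and the digits. On an edge between cuts the two digits are taken as an unordered pair.

Summing over $1\leq a\leq p$ gives the number of choices on each edge. It is $\binom{p+2}3$ between equal signs and $\binom p3$ between opposite signs. From a cut to a sign it is $\binom{p+1}3$, and from a sign to a cut it is $2\binom{p+1}3$, whatever the carry at the cut. For a blank edge, and for a non-blank edge between cuts, the numbers form the matrices
$$\begin{pmatrix}\binom{p+1}2&\binom p2\\[2pt] \binom p2&\binom{p+1}2\end{pmatrix},\qquad
\begin{pmatrix}\binom{p+1}3&\binom p3\\[2pt] \binom p3&\binom{p+1}3\end{pmatrix},$$
indexed by the carries at the two ends.

If there is no cut, the count is $\mu(w)$. Otherwise it is the trace of a product of $2\times2$ matrices, one for each segment. They all have the eigenvectors $(1,1)$ and $(1,-1)$. On $(1,1)$ the eigenvalue is the product of the weights of the edges of the segment. On $(1,-1)$ it is $p$ for a blank edge, $\binom p2$ for a non-blank edge between cuts, and 0 for a segment with signs. So the count is $\mu(w)$, plus an extra term $p^b\binom p2^{t-b}$ when all vertices are cuts and $b$ edges are blank.

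For $\Lambda=0$ the solutions of (\ref{carry}) are $x=0$, with no carries, and the $q$ vectors with $|x_j|=p-1$ for all $j$, which carry everywhere. The blocks in which both vectors carry everywhere account exactly for the extra terms. There remain $\{(0,0)\}$ and the $q$ blocks $\{(0,y),(y,0)\}$. For each of these the only nonzero invariant factor of $K(w)$ is 1. We discard these $q+1$ ones and add one for the summand $R1\subseteq\mathcal E_0$. Lemma 11 completes the proof.
\end{proof}

Fix $\Lambda$ and consider the strands $x^0=(\Lambda,0)$ and $x^1=(\Lambda,q-1)$. The first has no carries and the second carries everywhere. Their pairs form three blocks, and the corresponding summands of $B$ are generated by
\begin{equation}\label{three}
[x^0,x^0],\qquad q[x^1,x^1],\qquad q[x^0,x^1]+q[x^1,x^0].
\end{equation}
Each contributes an invariant factor 1.

\begin{lem}
The nonzero invariant factors of $H(3,q)$ are those of $N$ with $q-1$ ones deleted.
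\end{lem}

\begin{proof}
We pass from $N$ to $H(3,q)$ by restricting functions to $u=(a,1)$. There $u^x=T(a)^{x'}$. So $u^{x^0}=u^{x^1}$, and the monomials with $x\neq x^1$ form a basis. Write the generators (\ref{class}) as columns in the basis (\ref{basis}). Restriction replaces the rows $(x^0,y)$ and $(x^1,y)$ by their sum, for each $y$.

Let $y\neq x^0,x^1$. Since every class is symmetric, row $(x^1,y)$ is $p^{t-c(y)}$ times row $(y,x^1)$, and the latter row is unchanged. So these replacements do not change the module spanned by the rows.

The rows with $y=x^0$ or $x^1$ involve only the generators (\ref{three}). After restriction these generators span the module with basis $[x^0,x^0]$, $q[x^0,x^1]$. So three ones become two, for each of the $q-1$ values of $\Lambda$.
\end{proof}

\begin{lem}
The nonzero invariant factors of $M(P,L)$ are those of $N$ with $q+1$ ones added.
\end{lem}

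\begin{proof}
The dual of $W(q)$ is $Q(4,q)$, which has the following model [8, 3.2.1 and 3.2.2]. Its lines are the lines of $N$ and the $q+1$ directions. Its points are the points of $V$, the affine planes tangent to the conic at infinity, and a symbol $\infty$. A point of $V$ is incident with the lines of $N$ through it. A tangent plane $\Pi$ is incident with its point of tangency and with the $q$ lines of $N$ that it contains; let $\chi_\Pi$ be the sum of these $q$ lines. The symbol $\infty$ is incident with all the directions.

Consider the abelian group generated by the lines, with one relation for each point. An elliptic hyperplane section of $Q(4,q)$ meets each line once, so its relations add up to the sum of all lines. Some such sections contain $\infty$ and some do not. Hence the relation of $\infty$ is redundant. Use one tangent plane for each direction to eliminate that direction. We obtain the cokernel of $N$ modulo the differences $\chi_\Pi-\chi_{\Pi'}$ of parallel tangent planes.

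We show that these differences already vanish in the cokernel of $N$. That cokernel has only $p$-torsion, so it is enough to show that they lie in $A$. The stabilizer of the conic in $GL(V)$ is transitive on the directions, so we may take $u=(1,0)$. The tangent planes are then those on which the first coordinate has a constant value $b$. The function $\chi_\Pi$ is $q\psi(bg')$ where $u''=g''=0$, and is zero elsewhere. By Lemma 5 the differences are combinations of the functions
$$q\pi^{s(\Lambda)}(u'g')^\Lambda(1-u''^{\,q-1})(1-g''^{\,q-1})
=q\big([x^0,x^0]+[x^1,x^1]-[x^0,x^1]-[x^1,x^0]\big).$$
These lie in $B$ by (\ref{three}).

So the two cokernels are isomorphic. The quadrangle has $q+1$ more lines than $N$, and the lemma follows.
\end{proof}

Theorem 1 follows from Lemmas 4, 12, 13 and 14.

\sect{5. The Small Matrices}

5.1. \textbf{The rank and the largest invariant factor:}

\begin{proof}[Proof of Corollary 2]
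Only the column $J=\emptyset$ of $K(w)$ can be nonzero modulo $p$. So $e_0(K(w))$ is 1 if no segment contains both signs, and is 0 otherwise. The total weight of the patterns of the first kind is the trace of the $t$-th power of
$$\begin{pmatrix}p(p+1)(2p+1)/6&2\binom{p+1}3\\[2pt] 2\binom{p+1}3&\binom{p+2}3\end{pmatrix},$$
whose rows and columns are indexed by ``cut'' and ``sign''. The eigenvalues of this matrix are $\theta_\pm$. This gives the rank.

Now let $r\geq1$, and let $w$ have $n$ cuts. The rows of $K(w)$ for $X$ and its complement are proportional, and their values of $k$ add up to $t-n$. Keep the row with the smaller value, which is at most $\lfloor(t-n)/2\rfloor$. The rows are now indexed by the subsets $Y=\partial X$ of even size. Let $\delta_i(Y)$ be 1 if $i\in Y$ and 0 otherwise. Apart from the row factors, the columns span the $\Z_p$-module $\mathcal L$ generated by the functions $p^{n(J)}\prod_{i\in J}\delta_i$. Let $w_0$ be the pattern with $t$ cuts and no blank edge. It has $\mu(w_0)>0$, $k=0$ and all $n_i=1$.

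Let $p$ be odd. Then $\mathcal L$ is also spanned by the functions $p^{n(J)}\prod_{i\in J}(1-2\delta_i)$. The products here are the characters of the group of even subsets, and complementary sets $J$ give the same character. The characters form a basis of all $\Z_p$-valued functions. So $\mathcal L$ contains $p^{\lfloor n/2\rfloor}$ times every function, and $e_i(K(w))=0$ for $i>\lfloor t/2\rfloor$. For $w_0$ the exponents are the numbers $\min(|J|,t-|J|)$, so the bound is attained.

Let $p=2$. The products $\prod_{i\in J}\delta_i$ with $0\notin J$ form a basis of all functions on even subsets. So the exponents are at most $\lfloor(t-n)/2\rfloor+\max(n-1,0)\leq t-1$. For $w_0$, the functions $\prod_{i\in J}2\delta_i$ with $0\notin J$ span a ring, and this ring contains $2\delta_0=1-\prod_{i\neq0}(1-2\delta_i)$. So they form a basis of $\mathcal L$. The exponents are the numbers $|J|$ with $0\notin J$, and $t-1$ is attained.
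\end{proof}

\textbf{Example:} Let $q=8$. A pattern of nonzero weight with $r\leq1$ gives a single invariant factor 1. There are six patterns with $r=2$. Each has weight 4 and gives the factors $1,2$. The pattern $w_0$ has weight 1 and gives $1,2,2,4$. With Corollary 2 we find $(e_0,e_1,e_2)=(282,26,1)$ for $H(3,8)$. For $H(3,16)$ the same method gives $(e_0,e_1,e_2,e_3)=(1858,323,99,1)$.

\medskip
5.2. \textbf{The dependence on $p$:}

\begin{proof}[Proof of Theorem 3]
Let $K_0(w)$ be the $(0,1)$-matrix with the same support as $K(w)$. Each minor of $K(w)$ is $p^a$ times the corresponding minor of $K_0(w)$, where $a$ does not depend on $p$. Let $\sigma_k$ be the least such $a$ among the nonzero minors of order $k$. Let $v_1\leq\dots\leq v_\varrho$ be the exponents of $p$ in the nonzero invariant factors of $K(w)$. Then
$$v_1+\dots+v_k\geq\sigma_k,$$
with equality for all $k$ once $p$ exceeds the absolute values of all minors of $K_0(w)$. The weights $\mu(w)$ are polynomials in $p$, so the first assertion follows from Theorem 1.

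For an integer $h\geq0$ we have
$$\sum_i\min(v_i,h)=\min_{0\leq k\leq\varrho}\big(v_1+\dots+v_k+(\varrho-k)h\big).$$
So this sum is never smaller than its value for large primes. These sums determine the $v_i$. If the $v_i$ differ from their values for large primes, the sum is therefore strictly larger for some $h$. Thus deviations in different patterns cannot cancel in $\sum_ie_i(H(3,q))\min(i,h)$. It is enough to find one pattern of positive weight that deviates.

Let $p\geq5$ and $r=2p+3$, so that $r$ is odd and prime to 3. Let $t=2r$, and let cuts and plus signs alternate around the polygon. The weight is positive, and the nonzero entries of $K(w)$ are $p^{|X|+|J|}$. Let $K'$ be the square submatrix of $K_0(w)$ with $|X|\leq2$ and $|J|\leq2$. Every other minor of the same order has a larger value of $a$. So it suffices to prove that $\det K'$ is nonzero and divisible by $p$.

The matrix $K'$ commutes with rotation of $\Z/r$. If it is singular over $\mathbb C$, it has a null vector $(b_J)$ that is an eigenvector for rotation. The row $X=\emptyset$ gives $b_\emptyset=0$. For some $\omega$ with $\omega^r=1$ we can write
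$$b_{\{i\}}=\omega^ib,\qquad b_{\{i,i+l\}}=(-1)^l\omega^i\gamma_l\quad(1\leq l\leq r-1),\qquad\gamma_l=-\omega^l\gamma_{r-l}.$$
We have $\partial\{i\}=\{i-1,i\}$ and $\partial\{i,i+1\}=\{i-1,i+1\}$. For $2\leq l\leq r-2$, the set $\partial\{i,i+l\}$ is the disjoint union of $\partial\{i\}$ and $\partial\{i+l\}$. So the remaining rows are equivalent to
$$(1+\omega)b=\gamma_1,\qquad(1+\omega^2)b=-\gamma_2,$$
$$\gamma_{l+1}=(1+\omega)\gamma_l-\omega\gamma_{l-1}\qquad(2\leq l\leq r-2).$$
If $\omega\neq1$, the recurrence and the symmetry give $\gamma_l=\gamma(1-\omega^l)$ for some $\gamma$. The first two equations then form a system in $b$ and $\gamma$ with determinant $2(1-\omega^3)\neq0$. If $\omega=1$, then $\gamma_l=\gamma(2l-r)$, and the first two equations become
$$2b=\gamma(2-r),\qquad2b=\gamma(r-4).$$
Over $\mathbb C$ they force $b=\gamma=0$, since $r\neq3$. So $\det K'\neq0$. Modulo $p$ we have $r\equiv3$, and $b=-1$, $\gamma=2$ gives a nonzero null vector. So $p$ divides $\det K'$.
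\end{proof}

\vspace{0.5cm}
\textsc{References:}

\medskip
[1] O. Arslan, \emph{The dimensions of LU(3,q) codes}, arXiv:0802.0015.

[2] M. Bardoe, P. Sin, \emph{The permutation modules for $GL(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$}, J. London Math. Soc. (2), vol. 61, 2000, pp. 58--80.

[3] B. C. Berndt, R. J. Evans, K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

[4] D. B. Chandler, P. Sin, Q. Xiang, \emph{The invariant factors of the incidence matrices of points and subspaces in $PG(n,q)$ and $AG(n,q)$}, Trans. Amer. Math. Soc., vol. 358, 2006, pp. 4935--4957.

[5] D. B. Chandler, P. Sin, Q. Xiang, \emph{The permutation action of finite symplectic groups of odd characteristic on their standard modules}, J. Algebra, vol. 318, 2007, pp. 871--892.

[6] J.-L. Kim, U. Peled, I. Perepelitsa, V. Pless, S. Friedland, \emph{Explicit construction of families of LDPC codes with no 4-cycles}, IEEE Trans. Inform. Theory, vol. 50, 2004, pp. 2378--2388.

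[7] J. M. Lataille, \emph{The elementary divisors of incidence matrices between certain subspaces of a finite symplectic space}, J. Algebra, vol. 268, 2003, pp. 444--462.

[8] S. E. Payne, J. A. Thas, \emph{Finite Generalized Quadrangles}, Pitman, Boston, 1984.

[9] N. S. N. Sastry, P. Sin, \emph{The code of a regular generalized quadrangle of even order}, Proc. Symposia in Pure Mathematics, vol. 63, 1998, pp. 485--496.

[10] P. Sin, J. Sorci, Q. Xiang, \emph{Linear representations of finite geometries and associated LDPC codes}, arXiv:1908.06824.

[11] P. Sin, Q. Xiang, \emph{On the dimensions of certain LDPC codes based on $q$-regular bipartite graphs}, IEEE Trans. Inform. Theory, vol. 52, 2006, pp. 3735--3737.

\end{document}
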